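\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hil}{\mathsf{Hil}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cores}

\begin{document}

\title[A short proof of Liang's fibration theorem]
{A short proof of Liang's theorem on 0-cycles of varieties fibred over the projective line}
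\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang proved, for certain fibrations over the projective line, that the
Brauer--Manin obstruction controls the Hasse principle and weak approximation
for 0-cycles on the total space as soon as it does so on enough fibres. We give
a short proof of this theorem. A suitable fibre is selected by applying
Pontryagin duality to a group of id\`eles, and its local points at the places of
bad reduction come from Tsen's theorem and Hensel's lemma. As in the later work
of Harpaz and Wittenberg, the singular fibres need only have a component of
multiplicity one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is a number field with set of places $\Omega_k$, and $X$ is a
smooth projective geometrically integral $k$-variety. Put $X_v=X\times_kk_v$.
For a Brauer class $\alpha$ defined at a closed point $x$ of $X_v$, let
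$\langle\alpha,x\rangle_v\in\Q/\Z$ be the local invariant of $\alpha(x)$, and
extend this to 0-cycles by linearity. Let $\CH'_0(X_v)$ be $\CH_0(X_v)$ for
finite $v$, and its quotient by the norms from $\bar k_v$ for infinite $v$.
Writing $\widehat M=\varprojlim_nM/n$, the sum of the local pairings gives a
complex
\[
\widehat{\CH_0(X)}\longrightarrow\prod_{v\in\Omega_k}\widehat{\CH'_0(X_v)}
\longrightarrow\Hom(\Br(X),\Q/\Z).\tag{E}
\]
Conjectures of Colliot-Th\'el\`ene, Sansuc, Kato and Saito predict that it is
exact, \emph{cf.} \cite[\S1.1]{Wit}.

For fibrations over $\P^1$, the method goes back to Salberger \cite{Sal} and was
developed in \cite{CTSD} and \cite{CTSkSD}. One looks for a closed point
$\theta\in\P^1$ whose fibre $X_\theta$ carries a suitable adelic point. Liang
\cite[Thm.~2.1]{Liang} allowed non-split fibres together with a Brauer--Manin
obstruction on the smooth fibres. He treats the former by a Dirichlet theorem
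and reciprocity. For the latter he follows Harari \cite{Har94,Har97}: local
invariants are computed from residues and Frobenius elements, and then corrected
at auxiliary places.

The closest work to ours is that of Harpaz and Wittenberg \cite{HW}, whose
\S\S2--6 give a second route to such results, over a base curve of any genus and
without abelianness assumptions. Their plan is to let $\theta$ meet the bad
fibres only at places that split in a field large enough to account for both the
components and the residues. They obtain $\theta$ from a duality theorem of
Poitou--Tate type, followed by strong approximation on the complement of a
codimension $2$ subset of affine space.

We keep this plan, and the generality of Theorem \ref{main} is due to it. What
we contribute is a simpler way of carrying it out over $\P^1$.
\begin{itemize}
\item[-] One paragraph on Hecke characters replaces both the duality theorem and
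strong approximation off codimension $2$ (Proposition \ref{theta}).
\item[-] The Hilbertian condition is imposed at the end, by moving $\theta$ in a
pencil that preserves the other conditions (same proposition).
\item[-] Local points are taken on \'etale local sections of the fibration, where
the Brauer classes vanish identically (Lemma \ref{local}). We need no covers of
the singular fibres and no formula for local invariants in terms of residues.
\end{itemize}
Prescribing a polynomial modulo the equation of the bad fibres is Salberger's
device. Pencils of divisors are used in a similar spirit in \cite{Wit}, and
Tsen's theorem is applied to classes from $\Br(k(t))$ in \cite{Har97} and
\cite{Liang}. Other borrowed arguments are credited where they occur.

Besides textbook material (class field theory, Hecke $L$-functions, the
Lang--Weil estimates, \'etale cohomology and Chow groups), the proof quotes only
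Theorems \ref{harari}, \ref{continuity} and \ref{hilbert}, none of which
involves the fibration. The theorem is stated in \S\ref{statement} and proved in
\S\ref{proofsection}, after the lemmas of \S\ref{prelim}. Normic equations are
treated in \S\ref{examples}.

\section{Statement of the main result}\label{statement}

Let $\delta\in\Z$, and consider families $\{z_v\}_{v\in\Omega_k}$ of local
0-cycles of degree $\delta$ that are orthogonal to $\Br(X)$. The Brauer--Manin
obstruction is \emph{the only obstruction to the Hasse principle} for 0-cycles
of degree $\delta$ if $X$ has a 0-cycle of degree $\delta$ whenever such a
family exists. It is \emph{the only obstruction to weak approximation} if, for
every such family, every $N\geqslant1$ and every finite $S\subset\Omega_k$, some
0-cycle of degree $\delta$ on $X$ equals $z_v$ in $\CH_0(X_v)/N$ for all
$v\in S$.

A \emph{fibration} is a dominant morphism $\pi:X\to\P^1$ with geometrically
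integral generic fibre $X_\eta$. Its geometric generic fibre is written
$X_{\bar\eta}$. A \emph{generalized Hilbertian subset} of $\P^1$ is given by a
dense open $U'\subset\P^1$ and connected finite \'etale covers $W_1,\dots,W_s$
of $U'$, with $s\geqslant1$. It consists of the closed points of $U'$ above
which every $W_j$ has connected fibre. These subsets are stable under finite
intersections.

\begin{thm}\label{main}
Let $\pi:X\to\P^1$ be a fibration such that
\begin{itemize}
\item[(mult)] every closed fibre has an irreducible component of multiplicity $1$;
\item[(gen)] $\Pic(X_{\bar\eta})$ has no torsion and $\Br(X_{\bar\eta})$ is finite.
\end{itemize}
Let $\Hil$ be a generalized Hilbertian subset of $\P^1$.
\begin{itemize}
\item[(1)] Suppose that on every smooth fibre $X_\theta$ with $\theta\in\Hil$,
the Brauer--Manin obstruction is the only obstruction to the Hasse principle,
either for rational points or for 0-cycles of degree $1$. Then the same holds on
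$X$ for 0-cycles of any degree $\delta$.
\item[(2)] Statement \textup{(1)} remains true with weak approximation in place
of the Hasse principle, in both the hypothesis and the conclusion.
\item[(3)] Under the hypothesis of \textup{(2)}, if $\deg:\CH_0(X_v)\to\Z$ is
injective for almost all $v$, then $(\E)$ is exact.
\end{itemize}
\end{thm}

\begin{rem}
In \cite[Thm.~2.1]{Liang}, the component in (mult) must also split over an
abelian extension, and there is a further hypothesis $(\Br)$ on the ramification
of $\Br(X_\eta)$. Theorem \ref{main} therefore contains that theorem, as well as
the refinement in the remark following its proof.
\end{rem}

The next statement contains \cite[Cor.~2.3]{Liang}. In this generality it is due
to Harpaz and Wittenberg \cite[\S1]{HW}.

\begin{cor}\label{normic}
For every finite extension $K/k$ and every non-zero $Q\in k[t]$, the complex
$(\E)$ is exact for the smooth proper models of $N_{K/k}(\mathbf{x})=Q(t)$.
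\end{cor}

\section{Preliminaries to the proof}\label{prelim}

Fix a fibration $\pi$. We denote by $P\in k[t]$ a non-constant monic separable
polynomial such that $\pi$ is smooth with geometrically integral fibres over
\[
U=\Spec k[t,1/P]\subset\A^1,
\]
and we put $Y=\pi^{-1}(U)$. The group $\Br(Y)$ is torsion and contains $\Br(X)$.
The first three subsections recall standard tools, with proofs. The
simplifications are in \S\ref{sec-hilbert} and \S\ref{sec-local}.

\subsection{Formal lemma}

\begin{thm}[{\cite[Thm.~2.1.1]{Har94}, see also \cite[\S13.4]{CTS}}]\label{harari}
A class of $\Br(Y)$ that is not in $\Br(X)$ takes a non-zero value on $Y(k_v)$
for infinitely many $v$.
\end{thm}

Harari's formal lemma follows in the usual way.

\begin{lem}\label{formal}
Let $\Gamma\subset\Br(Y)$ be a finite subgroup and $S\subset\Omega_k$ a finite
set. Let $\{z_v\}$ be a family of 0-cycles of degree $\delta$ on the $Y_v$,
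orthogonal to $\Gamma\cap\Br(X)$. There are a finite set $S'\supset S$ and
0-cycles $z'_v$ of degree $\delta$ on $Y_v$, for $v\in S'$, such that $z'_v=z_v$
for $v\in S$ and $\sum_{v\in S'}\langle\alpha,z'_v\rangle_v=0$ for all
$\alpha\in\Gamma$.
\end{lem}

\begin{proof}
Enlarge $S$ so that, for $v\notin S$, the group $\Gamma\cap\Br(X)$ pairs
trivially with the 0-cycles of $X_v$, and $\Gamma$ vanishes at some
$o_v\in Y(k_v)$. For $o_v$ one takes an integral point of a model of $Y$, which
exists by the Lang--Weil estimates and Hensel's lemma.

Let $H\subset\Hom(\Gamma,\Q/\Z)$ be generated by the $\langle\cdot,x\rangle_v$
with $v\notin S$ and $x\in Y(k_v)$. By Theorem \ref{harari}, the annihilator of
$H$ lies in $\Gamma\cap\Br(X)$. The character
$\sum_{v\in S}\langle\cdot,z_v\rangle_v$ vanishes on this annihilator, so it
belongs to $H$. It is therefore cancelled by 0-cycles $z'_v$ at finitely many
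places outside $S$. Adding multiples of $o_v$ gives them degree $\delta$.
\end{proof}

\subsection{Moving lemma for 0-cycles}

\begin{thm}[{\cite[Lem.~1.8]{Wit}}]\label{continuity}
Let $V$ be a smooth projective variety over a local field $K$ of characteristic
$0$. For every $N\geqslant1$, the map $V(K)\to\CH_0(V)/N$ is locally constant.
\end{thm}

For a finite \'etale $k_v$-algebra $K$ and $x\in Y(K)$, let $[x]$ be the
push-forward of $\Spec K$ to $Y_v$. It is an effective 0-cycle of degree
$\dim_{k_v}K$. The next lemma is a form of the moving argument of \cite{CTSD}
and \cite{CTSkSD}.

\begin{lem}\label{moving}
Let $z$ be an effective 0-cycle of degree $d>0$ on $Y_v$, let $N\geqslant1$, and
let $\Gamma\subset\Br(Y)$ be finite. There is a non-empty open set
$\mathcal F_v$ of monic polynomials of degree $d$ over $k_v$ with the following
property. Every $f\in\mathcal F_v$ is separable and prime to $P$, and the point
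$t\in U(k_v[t]/(f))$ lifts to a point $x\in Y(k_v[t]/(f))$ such that
\begin{equation}\label{same}
[x]=z\ \text{ in }\CH_0(X_v)/N,\qquad
\langle\alpha,[x]\rangle_v=\langle\alpha,z\rangle_v\ \text{ for all }\alpha\in\Gamma.
\end{equation}
\end{lem}

\begin{proof}
Write $z=[x_0]$ with $x_0\in Y(K)$, where $K$ is the product of the residue
fields of the points of $z$, repeated according to multiplicity. By Theorem
\ref{continuity} and the continuity of the evaluation of Brauer classes,
\eqref{same} holds on an open neighbourhood of $x_0$ in $Y(K)$. Its image in
$U(K)\subset K$ is open, because $Y\to U$ is smooth. The generators of the
$k_v$-algebra $K$ form a dense open subset of $K$, so those lying in this image
form a non-empty open set.

Let $\mathcal F_v$ be the set of their characteristic polynomials. It is open,
since the characteristic polynomial map is \'etale at generators: over
$\bar k_v$ its Jacobian is a Vandermonde determinant. Finally, if $f$ is the
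characteristic polynomial of a generator $a$, then $t\mapsto a$ identifies
$k_v[t]/(f)$ with $K$.
\end{proof}

\subsection{Comparison of Brauer groups}

The following result is Harari's \cite{Har94,Har97}. The proof is modelled on
\cite[\S4]{HW}.

\begin{prop}\label{comparison}
Assume \textup{(gen)}. One can choose $P$, a finite subgroup $B\subset\Br(Y)$
and a generalized Hilbertian subset $\Hil_0\subset U$ such that, for all
$\theta\in\Hil_0$, the images of $B$ and $\Br(k(\theta))$ generate
$\Br(X_\theta)$.
\end{prop}

\begin{proof}
Put $\mu=\Q/\Z(1)$, $\Pi=\Pic(X_{\bar\eta})$ and $M=H^2(X_{\bar\eta},\mu)$. As
$\Pi$ has no torsion, it is finitely generated and $H^1(X_{\bar\eta},\mu)=0$.
The Kummer sequence
\[
0\to\Pi\otimes\Q/\Z\to M\to\Br(X_{\bar\eta})\to0
\]
shows that the absolute Galois group of $k(t)$ acts on $\Pi$ and $M$ through a
finite quotient $G$. The image of $\Pic(X_\eta)\otimes\Q/\Z$ has finite index in
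$M^G$, because $\Br(X_{\bar\eta})$ and $H^1(G,\Pi)$ are finite and
$(\Pi\otimes\Q)^G=\Pic(X_\eta)\otimes\Q$.

The Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{HS}
H^2(k(t),\mu)\to H^2(X_\eta,\mu)\to M^G\to H^3(k(t),\mu).
\end{equation}
Its last term is zero. This follows from Faddeev's exact sequence
\cite[\S6.9]{GS}, since class field theory gives
$H^3(k,\mu)=H^3(k,\mathbb G_m)=0$ and $H^2(k',\Q/\Z)=0$ for every number field
$k'$. Hence $M^G$ is generated by $\Pic(X_\eta)\otimes\Q/\Z$ and finitely many
classes $\beta_j\in H^2(X_\eta,\mu)$. Choose $P$ so that the $\beta_j$ extend to
$Y$ and $G$ is the group of a connected Galois \'etale cover of $U$. Let
$\Hil_0$ be defined by this cover, and let $B$ be generated by the images of the
$\beta_j$ in $\Br(Y)$.

Let $\theta\in\Hil_0$. Smooth and proper base change gives
$H^1(X_{\bar\theta},\mu)=0$ and $H^2(X_{\bar\theta},\mu)=M$, and the Galois
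group of $k(\theta)$ acts on $M$ through all of $G$. The map
$\Pic(Y)\to\Pic(X_\eta)$ is onto. So, by the analogue of \eqref{HS} for
$X_\theta$, the group $H^2(X_\theta,\mu)$ is generated by $H^2(k(\theta),\mu)$,
the $\beta_j$ and $\Pic(Y)\otimes\Q/\Z$. The surjection
$H^2(X_\theta,\mu)\to\Br(X_\theta)$ kills the last of these.
\end{proof}

\subsection{Hilbert's irreducibility theorem}\label{sec-hilbert}

We use the classical theorem for rational points, in the form that includes
strong approximation.

\begin{thm}[{\cite{Mor}, see also \cite{Eke}}]\label{hilbert}
Let $S\subset\Omega_k$ be a finite set containing the infinite places, and let
$v_0\notin S$. In any generalized Hilbertian subset, the points
$\lambda\in\A^1(k)$ that are integral outside $S\cup\{v_0\}$ form a dense subset
of $\prod_{v\in S}k_v$.
\end{thm}

Let $L/k$ be a finite Galois extension in which $P$ splits, and let $I$ be the
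infinite set of finite places of $k$ that split completely in $L$. Choose one
root $e_i\in L$ of each irreducible factor of $P$ and put $k_i=k(e_i)$, so that
$k[t]/(P)=\prod_ik_i$. For $\chi\in\Hom(\Gal(L/k_i),\Q/\Z)$, set
\[
A_{i,\chi}=\cores_{k_i/k}(\chi,e_i-t)\in\Br(U).
\]
These classes are finite in number. Let $f\in k_v[t]$ be monic and prime to $P$,
with divisor of zeros $Z(f)$. The norm of $e_i-t$ from $(k_i\otimes_kk_v)[t]/(f)$
to $k_i\otimes_kk_v$ is $f(e_i)$, so the projection formula gives
\begin{equation}\label{symbol}
\langle A_{i,\chi},Z(f)\rangle_v=\sum_{w\in\Omega_{k_i},\ w\mid v}\inv_w(\chi,f(e_i)).
\end{equation}

\begin{prop}\label{theta}
Let $S\subset\Omega_k$ be a finite set containing the infinite places, outside
which $P$ has integral coefficients and unit discriminant. For $v\in S$, let
$f_v\in k_v[t]$ be monic and prime to $P$, of a common degree $d>\deg P$.
Suppose that
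\[
\sum_{v\in S}\langle A_{i,\chi},Z(f_v)\rangle_v=0\quad\text{for all $i$ and $\chi$.}
\]
Then every generalized Hilbertian subset $\Hil\subset U$ contains a point
$\theta$ of degree $d$ such that
\begin{itemize}
\item[(1)] its minimal polynomial is as close as we wish to $f_v$, for all $v\in S$;
\item[(2)] $\theta$ is integral and $P(\theta)$ is a unit at every place of
$k(\theta)$ not above $S\cup I$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{The values at the roots of $P$.} Fix $i$. Let $J$ be the restricted
product of the groups $k_{i,w}^*$ over the places $w$ of $k_i$ that are not
above $I\setminus S$. Let $a\in J$ have component $f_v(e_i)$ above each $v\in S$
and $1$ elsewhere. We claim that $a$ lies in the closure of $k_i^*$. By
Pontryagin duality, it suffices to show that $\psi(a)=1$ for every continuous
unitary character $\psi$ of $J$ that is trivial on $k_i^*$.

Such a $\psi$ is a Hecke character of $k_i$ whose components above
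$I\setminus S$ are trivial. The Hecke character $\psi'=\psi\circ N_{L/k_i}$ of
$L$ then has trivial components above $I\setminus S$, hence at almost all primes
of $L$ of degree $1$ over $\Q$. The Euler products of its $L$-function and of
$\zeta_L$ thus differ by a factor that is holomorphic and non-zero at $s=1$. By
Hecke's theorem, only the trivial character has an $L$-function with a pole at
$s=1$, so $\psi'=1$. By Artin reciprocity for $L/k_i$, there is then a character
$\chi$ of $\Gal(L/k_i)$ with
\[
\psi=\exp\Bigl(2\pi\sqrt{-1}\,\sum_w\inv_w(\chi,\cdot)\Bigr).
\]
Now \eqref{symbol} and the hypothesis give $\psi(a)=1$, proving the claim.

We obtain $c_i\in k_i^*$ that is arbitrarily close to $f_v(e_i)$ for $v\in S$
and is a unit at all places not above $S\cup I$.

\emph{Interpolation.} Let $R\subset k$ be the ring of elements integral outside
$S\cup I$. The ring $R[t]/(P)$ is finite \'etale over $R$, so it is the integral
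closure of $R$ in $\prod_ik_i$. Hence $(c_i)_i$ is a unit of $R[t]/(P)$.
Represent it by $r\in R[t]$ with $\deg r<\deg P$. If $f_v=r_v+Pq_v$ is the
Euclidean division, then $r$ is close to $r_v$. Fix $v_0\in I\setminus S$. Strong
approximation off $v_0$ gives a monic $q\in R[t]$ of degree $d-\deg P$ close to
all the $q_v$. Then $g=r+Pq$ is monic of degree $d$ and close to the $f_v$, and
$g$ and $P$ generate the unit ideal of $R[t]$.

\emph{The pencil.} The morphism $\varphi=g/P:\P^1\to\P^1$ has degree $d$. Its
fibre above $\lambda\in k$ is defined by the monic polynomial $f=g-\lambda P$.
Let $W_j\to U'$ be the covers defining $\Hil$. Remove from $\A^1$ the branch
points of $\varphi$ and the set $\varphi(\P^1\setminus U')$. Over the remaining
open set, the composites of the $W_j\to U'$ with $\varphi$ are connected finite
\'etale covers. Theorem \ref{hilbert} gives $\lambda\in R$ in this open set,
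arbitrarily small at the places of $S$, above which they all have connected
fibre.

It follows that $\varphi^{-1}(\lambda)$ is a single reduced point $\theta$, and
that $\theta\in\Hil$. Its minimal polynomial $f$ satisfies (1). Property (2)
holds because $f\in R[t]$ is monic and $(f,P)=(g,P)=R[t]$.
\end{proof}

\subsection{Existence of local points}\label{sec-local}

\begin{lem}\label{local}
Assume \textup{(mult)}, and let $B\subset\Br(Y)$ be finite. There are a finite
Galois extension $L/k$ splitting $P$ and a finite set $S_0\subset\Omega_k$,
containing the infinite places, with the following property. Let $v\notin S_0$,
let $K/k_v$ be a finite extension, and let $a\in U(K)$. Suppose that
\begin{itemize}
\item[(a)] $a\in O_K$ and $P(a)\in O_K^*$, or
\item[(b)] $v$ splits completely in $L$.
\end{itemize}
Then $X_a$ has a $K$-point at which all elements of $B$ vanish.
\end{lem}

\begin{proof}
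(a) For $S_0$ large enough, $Y\to U$ extends to a smooth projective morphism
$\mathcal Y\to\Spec O_{k,S_0}[t,1/P]$ with geometrically integral fibres, and
the elements of $B$ extend to $\mathcal Y$. The Lang--Weil estimates are uniform
in this family. After enlarging $S_0$, every fibre above a point with values in
a finite field therefore has a rational point. By Hensel's lemma, $a$ lifts to
$\mathcal Y(O_K)$, and $B$ vanishes at the lift because $\Br(O_K)=0$.

(b) Let $e\in\P^1(\bar k)$ be $\infty$ or a root of $P$. By (mult), $\pi$ is
smooth at some $\bar k$-point $c_e$ above $e$. Choose a smooth connected locally
closed curve $C_e\subset X_{\bar k}$ through $c_e$ and transverse to the fibre.
Shrink it around $c_e$ so that it is \'etale over $\P^1_{\bar k}$. Tsen's theorem
gives $\Br(C_e\cap Y_{\bar k})=0$.

Choose $L$ so that the finitely many $e$, $c_e$ and $C_e$ are defined over $L$,
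and so that $B$ already vanishes on the $L$-curves $C_e\cap Y_L$. Enlarge $S_0$
so that each $C_e\to\P^1_L$ extends to an \'etale morphism
$\mathcal C_e\to\P^1_{O_{L,S_0}}$ with $c_e\in\mathcal C_e(O_{L,S_0})$.

Now let $v$ split completely in $L$, and embed $L$ in $k_v$. We may assume that
(a) fails. Then $a\in\P^1(O_K)$ has the same reduction as one of the points $e$.
The pull-back of $\mathcal C_e$ along $a$ is \'etale over $O_K$, and the
reduction of $c_e$ is a rational point of its closed fibre. By Hensel's lemma,
$a$ lifts to a $K$-point of $C_e$. This point lies on $C_e\cap Y_L$, where $B$
vanishes.
\end{proof}

\section{Proof of the main theorem}\label{proofsection}

\begin{proof}[Proof of Theorem \ref{main}]
Steps \ref{s1}--\ref{s4} prove (1) and (2) together. Step \ref{s5} deduces (3)
from (2).

\medskip\noindent\emph{Aim.}
We are given a family $\{z_v\}$ of degree $\delta$ orthogonal to $\Br(X)$, an
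integer $N\geqslant1$ and a finite set $S$ of places. We want a 0-cycle of degree
$\delta$ on $X$ which, in case (2), equals $z_v$ in $\CH_0(X_v)/N$ for $v\in S$.
We are free to enlarge $S$ and to replace $N$ by a multiple.

\medskip\noindent\emph{Notation.}
Take $P$, $B$ and $\Hil_0$ from Proposition \ref{comparison}, and replace $\Hil$
by $\Hil\cap\Hil_0$. Take $L$ and $S_0$ from Lemma \ref{local}. The field $L$
determines $I$ and the classes $A_{i,\chi}$ of \S\ref{sec-hilbert}. Let
$\Gamma\subset\Br(Y)$ be the finite group generated by $B$ and the
$\pi^*A_{i,\chi}$. We may assume that $N\Gamma=0$, that $S\supset S_0$, and that
$P$ has integral coefficients and unit discriminant outside $S$. Fix a closed
point $z_0$ of $Y$, and let $d_0$ be its degree.

\begin{step}\label{s1}\emph{Preparation of the local 0-cycles.}

For every finite extension $K/k_v$, the set $Y(K)$ is dense in $X(K)$. By
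Theorem \ref{continuity}, we can thus move each $z_v$ into $Y_v$ without
changing its degree or its class modulo $N$. As $N\Gamma=0$, the family stays
orthogonal to $\Gamma\cap\Br(X)$. By Lemma \ref{formal}, after enlarging $S$ and
changing $z_v$ at the new places only, we have
\begin{equation}\label{sum}
\sum_{v\in S}\langle\alpha,z_v\rangle_v=0\quad\text{for all }\alpha\in\Gamma.
\end{equation}

For $v\in S$, write $z_v=z_v^+-z_v^-$ with $z_v^\pm$ effective on $Y_v$. Adding
$Nd_0z_v^-$ makes $z_v$ effective, of degree congruent to $\delta$ modulo
$Nd_0$. Adding suitable positive multiples of $Nz_0$ then gives all these cycles
the same degree $d>\deg P$, with $d\equiv\delta\pmod{Nd_0}$. Their classes
modulo $N$ and the relation \eqref{sum} are unchanged.
\end{step}

\begin{step}\label{s2}\emph{Choice of the fibre.}

For $v\in S$, let $\mathcal F_v$ be the open set that Lemma \ref{moving}
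attaches to $z_v$, $N$ and $\Gamma$, and pick $f_v\in\mathcal F_v$. The
corresponding point $x$ satisfies $\pi_*[x]=Z(f_v)$, so
\[
\langle A_{i,\chi},Z(f_v)\rangle_v=\langle\pi^*A_{i,\chi},z_v\rangle_v.
\]
By \eqref{sum}, Proposition \ref{theta} applies. It gives $\theta\in\Hil$ of
degree $d$ that satisfies \ref{theta}(2) and whose minimal polynomial $f$ lies
in $\mathcal F_v$ for all $v\in S$.
\end{step}

\begin{step}\label{s3}\emph{An adelic point orthogonal to $\Br(X_\theta)$.}

For $v\in S$ we have $k_v[t]/(f)=\prod_{w\mid v}k(\theta)_w$. Lemma \ref{moving}
therefore gives points $M_w\in X_\theta(k(\theta)_w)$, for $w\mid v$, such that
$x_v=(M_w)_{w\mid v}$ and $z_v$ satisfy \eqref{same}.

If $w$ lies above $v\notin S$, apply Lemma \ref{local} with $K=k(\theta)_w$ and
$a=\theta$. Condition (b) holds if $v\in I$, and condition (a) holds otherwise.
We get $M_w\in X_\theta(k(\theta)_w)$ at which $B$ vanishes. Hence
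\[
\sum_{w\in\Omega_{k(\theta)}}\inv_w b(M_w)=\sum_{v\in S}\langle b,z_v\rangle_v=0
\quad\text{for all }b\in B.
\]
By Proposition \ref{comparison} and global reciprocity, $\{M_w\}$ is orthogonal
to $\Br(X_\theta)$.
\end{step}

\begin{step}\label{s4}\emph{End of the proof of \textup{(1)} and \textup{(2)}.}

The hypothesis on $X_\theta$ yields a 0-cycle $y$ on $X_\theta$ of degree $1$
over $k(\theta)$, possibly a rational point. On $X$ it has degree $d$, so
\[
z=y-\frac{d-\delta}{d_0}\,z_0
\]
has degree $\delta$. This proves (1).

In case (2), we can choose $y$ equal to $M_w$ in $\CH_0(X_{\theta,w})/N$ for all
$w$ above $S$. When the hypothesis concerns rational points, this uses Theorem
\ref{continuity}. Pushing forward along $\bigsqcup_{w\mid v}X_{\theta,w}\to X_v$
gives $y=[x_v]=z_v$ in $\CH_0(X_v)/N$ for $v\in S$. Since $N$ divides
$(d-\delta)/d_0$, the same holds for $z$. This proves (2).
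\end{step}

\begin{step}\label{s5}\emph{Exactness of $(\E)$.}

Write $A_0$ for the kernel of the degree on $\CH_0$. We first show, by the
argument of Bloch and Srinivas \cite{BS}, that one integer $N_0\geqslant1$ kills
$A_0(X_v)$ for every $v$.

Choose a finite place $u$ with $A_0(X_u)=0$ and $X(k_u)\neq\varnothing$. By
Baire's theorem, some point of $X(k_u)$ lies on none of the countably many
proper closed $k$-subvarieties of $X$. It defines a $k$-embedding
$k(X)\subset k_u$. Let $\xi\in X(k(X))$ be the generic point. The class
$d_0\xi-z_0\in A_0(X_{k(X)})$ vanishes over $k_u$. Extension of scalars has
torsion kernel on Chow groups \cite[Appendix to Lecture~1]{Blo}, so this class
is killed by some $m\geqslant1$.

If $\Delta$ is the diagonal, $m(d_0\Delta-X\times z_0)$ is therefore rationally
equivalent to a cycle supported on $D\times X$, with $D\subsetneq X$ closed. Let
these correspondences act on $A_0(X_v)$. The first acts as multiplication by
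$md_0$. The second acts as zero, since 0-cycles can be moved off $D$. So we may
take $N_0=md_0$.

Now let $\{\hat z_v\}$ be in the kernel of the second map of $(\E)$. We reduce
to ordinary cycles as in \cite[Rem.~1.1]{Wit}. Pair $\{\hat z_v\}$ with the
classes of $\Br(k)$ that have exactly two non-zero invariants. This shows that
the $\hat z_v$ have a common degree $\hat\delta\in\widehat\Z$ at the finite
places, and degree $\hat\delta$ modulo $2$ at the real places. Write
$\hat\delta=\delta+\rho d_0$ with $\delta\in\Z$ and $\rho\in\widehat\Z$. After
subtracting the global element $\rho z_0$, we may assume that
$\hat\delta=\delta$.

For finite $v$, the group $\CH_0(X_v)\simeq A_0(X_v)\oplus\Z$ has completion
$A_0(X_v)\oplus\widehat\Z$. As $\widehat\Z/\Z$ is torsion-free, $\hat z_v$ comes
from a 0-cycle $z_v$ of degree $\delta$. For infinite $v$, the group
$\CH'_0(X_v)$ is killed by $2$. So $\hat z_v$ comes from a 0-cycle $z_v$, whose
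degree we make equal to $\delta$ by adding a norm from $\bar k_v$.

Apply (2) to $\{z_v\}$, with $N=N_0$ and with $S$ the finite set of places where
$A_0(X_v)\neq0$. We get a global 0-cycle $z$ of degree $\delta$. For $v\in S$,
the class $z-z_v$ is $N_0$ times a class of degree $0$, so it is zero. For
$v\notin S$, it is zero because it has degree $0$. Thus $z$ maps to
$\{\hat z_v\}$, which proves (3).\qedhere
\end{step}
\end{proof}

\begin{rem}
Balestrieri \cite[Prop.~1.4]{Bal} has recently given another passage from weak
approximation in all degrees to the exactness of $(\E)$. It applies to varieties
whose Brauer group is finite modulo constants.
\end{rem}

\section{Explicit examples}\label{examples}

\begin{proof}[Proof of Corollary \ref{normic}]
The exactness of $(\E)$ is a birational invariant of smooth proper varieties
\cite[Rem.~1.1(vi)]{Wit}. We may therefore take a smooth projective model $X$ on
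which $t$ defines a fibration. Over $\bar k$ the equation becomes
$x_1\cdots x_n=Q(t)$, so $X$ and $X_\eta$ are geometrically rational. This gives
(gen), and also the injectivity of the degree for almost all $v$, by
\cite[Thm.~5]{KS}.

The generic fibre is rational over $\bar k(t)$, so the fibration has a section
over $\bar k$. This gives (mult). Almost all closed fibres are smooth projective
models of torsors under tori. On these, the Brauer--Manin obstruction is the
only obstruction to weak approximation for rational points
\cite[Thm.~6.3.1]{Sko}. Theorem \ref{main}(3) now applies.
\end{proof}

\end{document}
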